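# Exactness and convergence rates of hierarchical cycle-tree packing for optimal K-core attack

Claude

*Autonomous unpublished manuscript*

**Abstract.** An attack set of a graph is a set of vertices whose deletion leaves an empty $K$-core. Zhou and Zhou modeled such sets by packing the other vertices into $H$ layers of cycle-trees, and replica-symmetric calculations suggested that the model approaches the optimum quickly as $H$ grows. We prove that the model is asymptotically exact on regular random graphs and Erdős–Rényi graphs, for all degrees and thresholds, and we bound its error. At each fixed temperature the free energy of its seed sets is within $H^{-1/2+o(1)}$ of that of all attack sets. Its minimum energy density is within $(\ln 2+o(1))/\ln H$ of the optimum. The argument also proves the conjecture of Guggiola and Semerjian that the limits of large size and large time commute. At the $K$-core threshold of Erdős–Rényi graphs, the error is exponentially small in $H$, whereas the conventional model with $T$ time steps has error at least of order $T^{-3}/\ln T$.

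## 1 Introduction

The $K$-core of a graph $G$ is its largest subgraph of minimum degree at least $K$. It is what remains after vertices with fewer than $K$ neighbors have been pruned repeatedly. The concept goes back to work on diluted magnets [2] and social networks [3]. A vertex set $\Gamma$ is an *attack set* if $G-\Gamma$ has an empty $K$-core, and its members are called *seeds*. The optimal $K$-core attack problem asks for a smallest attack set. On a $D$-regular graph this is the minimum contagious set problem with activation threshold $D-K+1$. The problem is NP-hard in general [4].

On random graphs it has been studied mainly through algorithms and the cavity method. The `CoreHD` algorithm can be analyzed by differential equations, and the weak-neighbor heuristic improves on it in simulations [5]. The cavity method needs a static, local description of the pruning dynamics, and two are in use. The time-step model [6, 7] labels each vertex with the round in which it is pruned and allows at most $T$ rounds. The cycle-tree model [8] replaces rounds by arrows between neighbors. Zhou and Zhou [1] stacked $H$ cycle-tree layers, and their algorithm `hCTGA` outperformed the weak-neighbor heuristic on all their test instances.

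Both models alter the problem, since the pruning that follows an optimal attack may last for a number of rounds that grows with the number $N$ of vertices. Guggiola and Semerjian conjectured that nothing is lost when $T\to\infty$ after $N\to\infty$ [7, Sec. II C]. Ref. [1] makes two related claims:

- The minimum energy at large $H$ estimates the optimal attack size.
- Convergence in $H$ is much faster than convergence in $T$.

The evidence is a numerical solution of the replica-symmetric equations on regular random graphs. For $K=2$, exactness follows from the equivalence of decycling and dismantling [9, 10]. For $K\ge3$ we know of no proof and no error bound for either model.

The present work supplies both. Theorem 1 proves exactness, with explicit rates, for all degrees and thresholds on both ensembles of Ref. [1]. It also settles the conjecture of Ref. [7]. Theorem 2 proves an exponential separation between layers and time steps at the $K$-core threshold. Neither result assumes replica symmetry.

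Section 2 describes the models. Section 3 states the results and explains the mechanisms behind them. Section 4 discusses their scope. All proofs are given in the Appendix.

## 2 Model and elementary relations

Let $G$ have $N$ vertices and $M$ edges. Vertices that are not seeds are called *normal*. In round $t=1,2,\dots$ of the parallel pruning of $G-\Gamma$, every remaining vertex with fewer than $K$ remaining neighbors is removed. We write $t_i$ for the round in which $i$ is removed, with $t_i=0$ for seeds. Let $E_\infty$ be the minimum size of an attack set. Let $\tilde E_T$ be the minimum size of an attack set with all $t_i\le T$.

An *$H$-layer packing* assigns a layer $h_i\in\{0,\dots,H\}$ to each vertex, with the seeds in layer $0$. It also places arrows on some edges, subject to two rules.

(a) Each normal vertex points to at most one neighbor, which lies in its own layer. No two vertices point to each other.

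(b) Each normal vertex $i$ has fewer than $K$ neighbors $j$ that satisfy $h_j\ge h_i$ and do not point to $i$.

A normal vertex that points to no neighbor is a *root*. The constraint factors in the appendix of Ref. [1] impose two further rules.

(c) All neighbors of a root in its own layer point to it.

(d) A vertex in layer $h\ge2$ has at least $K$ neighbors that either lie in layers $\ge h$ or are non-root vertices of layer $h-1$.

Let $\mathcal S_H$ be the family of seed sets of packings that obey (a)–(d). The minimum energy of the model is $E_H=\min\{|\Gamma|:\Gamma\in\mathcal S_H\}$. For $\beta\ge0$ define

$$
Z=\sum_{\Gamma\text{ attack set}}e^{-\beta|\Gamma|},\qquad Z_H=\sum_{\Gamma\in\mathcal S_H}e^{-\beta|\Gamma|},
$$

and let $\mu_G(\Gamma)=e^{-\beta|\Gamma|}/Z$ be the Gibbs measure on attack sets. Here $Z_H$ counts each seed set once, whereas the partition function of Ref. [1] counts it once per packing. The minimum energies are the same.

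We consider regular random (RR) graphs of degree $D\ge3$ and Erdős–Rényi (ER) graphs $G(N,D/N)$ with $D\ge1$. All parameters are fixed as $N\to\infty$, and "whp" means with probability tending to one.

**Lemma 1.** (i) Every seed set of a packing that obeys (a) and (b) belongs to $\mathcal S_H$. (ii) In both ensembles, whp every $\Gamma\in\mathcal S_H$ can be enlarged by $o(N)$ vertices to an attack set.

To construct packings we use *dependency orders*. Such an order gives each normal vertex a set of normal neighbors, called its *parents*. The parent relation must be acyclic, and each normal vertex must have fewer than $K$ normal neighbors that are not its parents. These properties persist when more vertices are made seeds. Directed paths run from parent to child, and a single vertex counts as a path.

**Lemma 2.** Suppose a dependency order is given for the seed set $\Gamma$. Suppose the normal vertices are divided into $b$ ordered blocks, with no parent in a later block than its child. Let $W(i)$ be the number of directed paths that start at $i$ and stay in its block. If $W(i)<2^\ell$ for all $i$, then $\Gamma\in\mathcal S_{b\ell}$.

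Thus the number of layers needed is at most logarithmic in the *number* of dependency paths, while the number of time steps is set by their *length*. The proof adapts the heavy-path decomposition of trees [11] to acyclic graphs.

## 3 Results

### 3.1 Convergence for all degrees and thresholds

**Theorem 1.** Let $G$ be an RR or ER graph, and fix $K\ge2$, $H\ge2$ and $\beta\ge0$. Put

$$
\delta=24\,D\,e^{\beta/2}\sqrt{\frac{\ln H}{H}} .
$$

The following statements hold whp.

1. Apart from a family of $\mu_G$-probability exponentially small in $N$, every attack set can be enlarged by at most $\delta N$ vertices to a member of $\mathcal S_H$.

2. If $\delta\le1$, then
$$
-o(1)\le\frac{\ln Z-\ln Z_H}{N}\le\delta\Bigl(\beta+\ln\frac e\delta\Bigr)+o(1).
$$

3. If $\ln H>5\ln\ln H$, then
$$
-o(1)\le\frac{E_H-E_\infty}{N}\le\frac{\ln2}{\ln H-5\ln\ln H}+\frac{24D}{\ln^2H}+o(1).
$$

4. For each fixed $T\ge2$ we have $0\le\tilde E_T-E_\infty\le C_D\,N/\ln T$, where $C_D$ depends only on $D$.

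None of these bounds depends on $K$. Part 4 gives

$$
\lim_{T\to\infty}\limsup_{N\to\infty}\frac{\mathbb E\tilde E_T-\mathbb EE_\infty}{N}=0 .
$$

This is the commutation of limits conjectured in Ref. [7]. In particular, along any sequence of sizes for which the finite-$T$ densities converge, the optimal attack density converges too, and it equals their limit as $T\to\infty$. By part 3, the layered model has the same limit as $H\to\infty$.

The mechanism is as follows. Group consecutive pruning rounds into blocks that each carry a small share of the edges. Each normal vertex has one parent whose removal triggers its own, and the edges to these parents form a forest. Forests need few layers by Lemma 2. The only obstruction is an edge to a *second* parent in the same block, which we call a chord. Deleting a chord, while remembering the direction of its two half-edges, changes no pruning time. Chords are therefore coincidences in the pairing of half-edges, and they are rare under the Gibbs measure.

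### 3.2 Layers versus time steps at the K-core threshold

For $K\ge3$, the $K$-core of an ER graph appears at mean degree [12]

$$
D_K=\min_{x>0}\frac{x}{f(x)},\qquad f(x)=\mathbb P\bigl(\mathrm{Po}(x)\ge K-1\bigr).
$$

At this point $E_\infty=o(N)$, so the minimum energy of each model is its error.

**Theorem 2.** Let $K\ge3$ and $G=G(N,D_K/N)$. There are constants $c,C>0$, depending only on $K$, such that for each fixed $H\ge1$ and $T\ge2$, whp

$$
\frac{E_H}{N}\le Ce^{-cH},\qquad \frac{c}{T^3\ln T}\le\frac{\tilde E_T}{N}\le\frac{C}{T^2}.
$$

An error $\eta$ is thus reached with $O(\ln(1/\eta))$ layers, but it requires at least $\eta^{-1/3+o(1)}$ time steps. The cavity messages of the two models have $5H-1$ and $2T-1$ components [1]. At equal accuracy, the layered model therefore needs exponentially shorter messages.

At distance $\varepsilon$ below the threshold, pruning needs of order $\varepsilon^{-1/2}$ rounds to pass a bottleneck [13, 14]. We show that the mean number of dependency paths ending at a vertex is nevertheless only polynomial in $1/\varepsilon$. Lemma 2 then gives $O(\ln(1/\varepsilon))$ layers. This speedup parallels the known link between Strahler numbers of trees and Newton's method [15].

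The lower bound on $\tilde E_T$ holds against every choice of seeds. It combines the random-walk description of pruning [16, 17] with a union bound over seed sets, a standard approach for contagious sets [18].

## 4 Conclusion and discussion

We have replaced two claims about the hierarchical cycle-tree packing model by theorems. The model is asymptotically exact on RR and ER graphs, and its error is polynomially small in $H$ at every fixed temperature. At the ER threshold its minimum energy converges exponentially fast, while that of the time-step model converges only as a power law. The true minimum energy densities of the two models have a common limit. Any difference between their limiting cavity predictions must therefore come from the approximations used.

These results concern the model itself. They do not lower the attack sizes tabulated for `hCTGA` in Ref. [1], analyze its decimation procedure, or confirm the replica-symmetric values. Our constants give no useful numerical guarantee at $H=3$, and we report no simulations.

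Two questions remain open. The ground-state bound in Theorem 1 is only logarithmic because $\delta$ contains the factor $e^{\beta/2}$. Replacing this factor by a polynomial in $\beta$ would give a polynomial ground-state rate. It would also be interesting to prove a lower bound on $E_H$ that matches Theorem 2.

## 5 Appendix

### 5.1 Proofs of Lemmas 1 and 2

*Proof of Lemma 1.* (i) Among the packings that obey (a) and (b) and have the given seeds, choose one that minimizes $\sum_ih_i$. Subject to this, maximize the number of arrows.

Suppose a root $i$ has a neighbor $j$ in its layer that does not point to it. Adding the arrow $i\to j$ preserves (a) and (b), which contradicts maximality. Hence (c) holds.

Suppose (d) fails at a vertex $i$ in layer $h\ge2$. Erase the arrows at $i$, move $i$ to layer $h-1$, and let the adjacent roots of that layer point to $i$. The neighbors now counted by (b) at $i$ are exactly those listed in (d), so there are fewer than $K$ of them. Neighbors in layers $\ge h$ do not count $i$, and normal neighbors in lower layers already counted it. Thus (a) and (b) still hold, which contradicts minimality.

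(ii) The directed cycles formed by the arrows are vertex-disjoint and have length at least three. For each fixed $\ell$, whp $G$ has $o(N)$ cycles of length at most $\ell$. It has at most $N/\ell$ disjoint longer cycles. So there are $o(N)$ directed cycles in total.

Make one vertex of each directed cycle a seed. Order the remaining normal vertices by layer, and within each layer along the arrows. By (b), each has fewer than $K$ later neighbors. They can therefore be pruned in this order. ∎

*Proof of Lemma 2.* Place a vertex $i$ of block $a$ in layer $h_i=a\ell-\lfloor\log_2W(i)\rfloor$. This lies between $(a-1)\ell+1$ and $a\ell$. We have

$$
W(i)=1+\sum_{j}W(j),
$$

where $j$ runs over the children of $i$ in its block. Hence no child lies in a lower layer than its parent. Moreover, at most one child of $i$ lies in the same layer as $i$, because two children with $W\ge2^s$ would give $W(i)>2^{s+1}$.

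Let $i$ point to this child if it exists. Rule (a) holds by acyclicity. Every parent of a vertex either lies in a lower layer or points to it, so (b) holds. Now apply Lemma 1(i). ∎

### 5.2 Chords are rare under the Gibbs measure

We work in the configuration model, where the $2M$ half-edges of a given degree sequence are paired uniformly at random. Degrees are counted with multiplicity. Conditioned on being simple, the resulting graph is uniform among graphs with these degrees. If $\sum_id_i^2=O(N)$ and $M\to\infty$, the probability of being simple stays bounded away from zero [19]. Statements that hold whp therefore transfer to RR graphs. They also transfer to ER graphs after conditioning on the degrees.

Fix an attack set $\Gamma$ and an integer $B\ge1$, and put $L=2M/B$.

**Blocks.** Let $V_t$ be the total degree of the normal vertices with $t_i\le t$, so that $V_0=0$. Call round $t$ a boundary round if $(V_{t-1},V_t]$ contains a multiple of $L$. Each boundary round forms one block, and each maximal run of other rounds forms one block. There are at most $2B+1\le3B$ blocks. A block with more than one round has total degree less than $L$.

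**Parents and chords.** Rank the half-edges at a normal vertex $i$ by decreasing pruning time of their other ends, breaking ties by label. The pruning rule gives two facts:

- Half-edges of rank at least $K$ lead to times smaller than $t_i$.
- If $t_i\ge2$, the half-edges of ranks $1,\dots,K$ exist and lead to times at least $t_i-1$.

Let the parents of $i$ be the normal vertices reached through ranks at least $K$. In a simple graph this is a dependency order.

A *chord* is an edge of rank greater than $K$ at $i$ that leads to a normal vertex in the block of $i$. Its half-edge at $i$ is called *upper*, and its other half-edge is called *lower*. The ends of a chord have different times, so chords occur only in blocks of total degree less than $L$.

**Lemma 3.** Delete any set of chords. Prune $G-\Gamma$ with the modified rule that lower half-edges of deleted chords always count toward the degree, and upper ones never do. Then all pruning times are unchanged.

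*Proof.* Suppose the two processes agree before round $r$, and let $i$ be a normal vertex with $t_i\ge r$.

A lower half-edge at $i$ leads to a vertex of time greater than $t_i$, which is still present in the original process. So the modified degree of $i$ is at most its original current degree. If $t_i=r$, both processes remove $i$.

If $t_i>r$, the half-edges of ranks $1,\dots,K$ lead to times at least $r$, and none of them is upper. All $K$ count in the modified process, so $i$ survives round $r$ in both. ∎

**Proposition 4.** Let $m=\lceil4e^{1+\beta/2}M/\sqrt B\,\rceil$. In the configuration model,

$$
\mathbb E\,\mu_G(\Gamma\text{ has at least }m\text{ chords})\le2^{-m}.
$$

*Proof.* We may assume $m\le M$. List the edges in an independent uniformly random order. The left side is at most $\binom Mm$ times the probability that the first $m$ edges are all chords, where $\Gamma$ is drawn from $\mu_G$.

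Condition on the graph $G_0$ formed by the other $M-m$ edges. The first $m$ edges are then a uniform pairing of the $2m$ free half-edges.

Choose one endpoint of each of these edges. Adding the chosen vertices turns an attack set of $G_0$ into one of $G$. This map is at most $2^m$-to-one and reduces each weight by a factor of at most $e^{\beta m}$. Hence $Z(G)\ge(2e^\beta)^{-m}Z(G_0)$. Every attack set of $G$ is also an attack set of $G_0$, so

$$
\mu_G(\Gamma)\le(2e^\beta)^m\,\mu_{G_0}(\Gamma).\tag{1}
$$

Now fix $G_0$ and $\Gamma$. We count the pairings for which $\Gamma$ is an attack set of $G$ and all $m$ new edges are chords. There are $\binom{2m}m$ choices for the set of lower half-edges. By Lemma 3, this choice determines all pruning times, and hence all blocks, without reference to the pairing. Each lower half-edge then has at most $L$ possible partners. The fraction of such pairings is therefore at most

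$$
\binom{2m}{m}\frac{L^m}{(2m-1)!!}=\frac{(2L)^m}{m!}.
$$

Combine this with (1) and sum over $\Gamma$. The required expectation is at most

$$
\binom Mm(2e^\beta)^m\frac{(2L)^m}{m!}\le\left(\frac{8e^{2+\beta}M^2}{Bm^2}\right)^m\le2^{-m}.\qquad∎
$$

### 5.3 Proof of Theorem 1

In both ensembles $M/N\to D/2$ in probability. By Proposition 4 and Markov's inequality, whp all but an exponentially small part of $\mu_G$ is carried by attack sets with fewer than $m$ chords.

Take such a set and make the later endpoint of every chord a seed. Each normal vertex now has at most one parent in its own block. So each block is a rooted forest.

Fix an integer $k\ge1$. In these forests, repeatedly choose a vertex whose subtree has more than $k$ vertices while each subtree of its children has at most $k$. Make it a seed and detach its subtree. Each step detaches more than $k$ vertices, so at most $N/k$ seeds are added. Afterwards every tree has at most $k$ vertices.

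We now have $W(i)\le k$ in Lemma 2. Also, each block is pruned within $k$ rounds once the earlier blocks are gone. We have thus added at most

$$
m+\frac Nk\le\left(\frac{2e\,D\,e^{\beta/2}}{\sqrt B}+\frac1k+o(1)\right)N\tag{2}
$$

seeds. The enlarged set has a packing with at most $3B(1+\log_2k)$ layers, and its pruning ends within $3Bk$ rounds.

*Part 1.* We may assume $\delta<1$. Choose $k=H$ and $B=\lfloor H/(3(1+\log_2H))\rfloor$. Then $B\ge1$ and $B\ge H/(12\log_2H)$. Since $2e\sqrt{12/\ln2}<23$ and $1/H\le\sqrt{\ln H/H}$, the bound (2) is less than $\delta N$.

*Part 2.* The enlargement map of part 1 is defined on at least half of the Gibbs weight. It reduces each weight by a factor of at most $e^{\beta\delta N}$. Each image has at most $\sum_{j\le\delta N}\binom Nj\le(e/\delta)^{\delta N}$ preimages. This gives the upper bound. The same argument applied to Lemma 1(ii) gives $Z_H\le e^{o(N)}Z$.

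*Part 3.* The lower bound follows from Lemma 1(ii). For $\beta>0$ and any $\xi>0$, the inequality $Z\ge e^{-\beta E_\infty}$ gives

$$
\mu_G\bigl(|\Gamma|>E_\infty+(\ln2+\xi)N/\beta\bigr)\le e^{-\xi N}.\tag{3}
$$

So some attack set satisfies both the conclusion of part 1 and $|\Gamma|\le E_\infty+(\ln 2+\xi)N/\beta$. Choose $\beta=\ln H-5\ln\ln H$, for which $\delta=24D/\ln^2H$, and let $\xi\to0$.

*Part 4.* For $T\ge9$, choose $k=\lfloor\sqrt T\rfloor$, $B=\lfloor\sqrt T/3\rfloor$ and $\beta=\tfrac14\ln T$. Then $3Bk\le T$, and (2) and (3) give

$$
\frac{\tilde E_T-E_\infty}{N}\le\frac{4\ln2}{\ln T}+O(DT^{-1/8})+o(1).
$$

Smaller values of $T$ are covered by increasing $C_D$. ∎

### 5.4 Counting dependency paths near the threshold

Here we prove the upper bounds of Theorem 2. Positive constants $c,C$ depend only on $K$ and may change from line to line. We write $a\asymp b$ if $cb\le a\le Cb$.

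Let $R(x)=xf'(x)/f(x)$. Since $f'(x)=\mathbb P(\mathrm{Po}(x)=K-2)$,

$$
\frac{K-1}{R(x)}=\sum_{j\ge0}\frac{(K-1)!}{(K-1+j)!}\,x^j .
$$

So $R'<0$, and $R$ decreases from $K-1$ to $0$. The derivative of $\ln(x/f(x))$ is $(1-R(x))/x$. Hence $x/f(x)$ has a unique, nondegenerate minimum at the point $x_c$ where $R(x_c)=1$. In particular, $D_Kf'(x_c)=1$.

Fix $0<\varepsilon\le1$. Put $D=D_K-\varepsilon$ and $\omega(x)=\sqrt{\varepsilon+(x-x_c)^2}$. Uniformly for $0<x\le D_K$,

$$
1-\frac{Df(x)}{x}\asymp\omega(x)^2,\qquad Df'(x)\le1+C\omega(x).\tag{4}
$$

**Recursion on the tree.** Prune $G(N,D/N)$ without seeds. Let the parents of a removed vertex be its neighbors removed in earlier rounds. Let $A(i)$ be the number of directed paths ending at $i$, so that

$$
A(i)=1+\sum_{j\text{ parent of }i}A(j).
$$

For fixed $t$ and $\Lambda$, the event $\{t_i\le t,\ A(i)\le\Lambda\}$ depends only on a neighborhood of bounded radius. The fraction of vertices at which it occurs converges in probability to its probability at the root of the Poisson$(D)$ Galton–Watson tree [20, Ch. 2].

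For a non-root vertex of this tree, let $\tau$ and $A'$ be its pruning time and path count when the edge toward the root is treated as permanent. Its subtree evolves in exactly this way as long as the neighbor toward the root is present. The root's parents, their parents, and so on, therefore have times $\tau$ and path counts $A'$. Define

$$
x_t=D\,\mathbb P(\tau>t),\qquad \Delta_t=x_{t-1}-x_t,\qquad m_t=D\,\mathbb E\bigl[A'\mathbf 1\{\tau=t\}\bigr],\qquad P_t=1+\sum_{s\le t}m_s .
$$

Then $x_0=D$, $x_t=Df(x_{t-1})$ and $m_1=\Delta_1$.

For $t\ge2$, a vertex has $\tau=t$ exactly when at most $K-2$ of its offspring have $\tau\ge t$ and at least $K-1$ have $\tau\ge t-1$. Consider the effect of one extra offspring on the probability of this event.

- An extra offspring with time at most $t-2$ leaves the probability unchanged.
- An extra offspring with time $t-1$ increases it by $\mathbb P(\mathrm{Po}(x_{t-2})=K-2)=f'(x_{t-2})$.

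Apply the Mecke formula for Poisson processes to the sum over parents in $A'$. This gives

$$
m_t=\Delta_tP_{t-1}+Df'(x_{t-2})\,m_{t-1}\qquad(t\ge2).\tag{5}
$$

**Length of the bottleneck.** Write $\omega_t=\omega(x_t)$, and let $t_*$ be the first $t$ with $x_t\le\varepsilon$. By (4), $\Delta_{t+1}\asymp x_t\omega_t^2$.

Consider the times with $x_t\ge x_c/2$ and $w<\omega_t\le2w$. These points $x_t$ lie in an interval of length $4w$, and each step from them has length at least $cw^2$. So there are at most $C/w$ such times. Once $x_t<x_c/2$, we have $x_{t+1}\le(1-c)x_t$. Summing over dyadic values $w\ge\sqrt\varepsilon/2$ gives

$$
t_*\le C\varepsilon^{-1/2},\qquad\sum_{t<t_*}\omega_t\le C\ln(2/\varepsilon).\tag{6}
$$

**Growth of the path count.** Put $U_t=m_t/\omega_{t-1}$ and $\kappa_t=\max(1,\omega_{t-2}/\omega_{t-1})$. From (4) and (5),

$$
U_t\le C\omega_{t-1}P_{t-1}+(1+C\omega_{t-2})\,\kappa_tU_{t-1},\qquad P_t=P_{t-1}+\omega_{t-1}U_t .
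$$

Consequently,

$$
P_t+U_t\le\kappa_t\,e^{C(\omega_{t-1}+\omega_{t-2})}\,(P_{t-1}+U_{t-1}).
$$

The sequence $\omega_t$ first decreases and then increases, so $\prod_t\kappa_t\le C\varepsilon^{-1/2}$. Since $P_1+U_1\le C$, the second estimate in (6) gives

$$
P_{t_*}\le(2/\varepsilon)^{C}.\tag{7}
$$

**Construction of the packing.** The root survives $t_*+1$ rounds with probability at most $x_{t_*}\le\varepsilon$. The expectation of its path count, restricted to the event that it is removed by then, is at most $P_{t_*}$.

Put $\Lambda=P_{t_*}/\varepsilon$. Make seeds of all vertices with $t_i>t_*+1$ or $A(i)>\Lambda$. By Markov's inequality and local convergence, whp there are at most $3\varepsilon N$ of them.

The remaining vertices carry a dependency order, which we treat as a single block. Counting paths by their first and by their last vertex gives

$$
\sum_iW(i)=\sum_iA(i)\le\Lambda N .
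$$

If $2^H\ge\Lambda/\varepsilon$, at most $\varepsilon N$ vertices have $W(i)\ge2^H$. Make these seeds as well. Lemma 2 then gives an $H$-layer packing.

Finally, $G(N,D_K/N)$ can be obtained from $G(N,D/N)$ by adding edges, whp at most $\varepsilon N$ of them. Make one endpoint of each added edge a seed. By (7), whp

$$
E_H\le5\varepsilon N\qquad\text{whenever}\qquad2^H\ge(2/\varepsilon)^{C}.
$$

Taking $\varepsilon=2^{1-H/C}$ proves the exponential bound, which is trivial if this value exceeds $1$. Lemma 1(ii) also yields $E_\infty=o(N)$.

The same seeds give $\tilde E_T\le5\varepsilon N$ whenever $T\ge t_*+1$. By (6), this proves $\tilde E_T\le CN/T^2$. ∎

### 5.5 Lower bound for the time-step model

Fix $T\ge2$ and $0<\varepsilon\le1$, and let $Q$ be the $K$-core of $G(N,(D_K+\varepsilon)/N)$. All constants below are independent of $T$ and $\varepsilon$.

Conditioned on its vertices and degrees, $Q$ is a uniformly random graph. Let $x_+>x_c$ be the larger solution of $x=(D_K+\varepsilon)f(x)$. The number $M_Q$ of edges of $Q$ and the number $n_K$ of its vertices of degree $K$ satisfy [12, 16, 21]

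$$
\frac{2M_Q}{N}\to x_+f(x_+),\qquad\frac{n_K}{N}\to\mathbb P\bigl(\mathrm{Po}(x_+)=K\bigr)
$$

in probability. Hence $K(K-1)n_K/(2M_Q)\to R(x_+)<1$. Thus whp

$$
M_Q\ge cN,\qquad K(K-1)n_K\le2M_Q,\qquad\sum_{i\in Q}d_i^3\le CN .\tag{8}
$$

The last estimate follows from the degree distribution of the whole graph. We condition on a degree sequence satisfying (8) and use the configuration model.

Fix a set $\Gamma\subset Q$ with $|\Gamma|\le\sigma N$. Put its half-edges in a first-in, first-out queue, and expose the edges as follows.

1. Pair the first half-edge in the queue with a uniformly random other unpaired half-edge. Delete both from the queue wherever they occur.
2. If the partner belongs to a remaining vertex that had exactly $K$ unpaired half-edges, remove that vertex. Append its other $K-1$ half-edges to the queue.

The successive generations of the queue are exactly the rounds of parallel pruning, with the seeds as generation $0$.

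Let $Y_j$ be the queue length after $j$ steps, with the process stopped if the queue empties. Put $n=\lfloor\gamma N/T\rfloor$, where $\gamma$ is a small constant chosen so that $n\le M_Q/2$.

During the first $n$ steps, at most $n_K+n$ remaining vertices have exactly $K$ unpaired half-edges. By (8), the conditional mean number of half-edges appended in one step is at most

$$
\frac{K(K-1)(n_K+n)}{2M_Q-2n}\le1+\frac{C_1n}{N}.
$$

Each step deletes at least one half-edge from the queue. Therefore

$$
Y_j\le\sum_{i\in\Gamma}d_i+\frac{C_1n^2}{N}+X_j\qquad(j\le n),\tag{9}
$$

where $X_j$ is a martingale with $X_0=0$ and increments bounded by $K$.

Choose $\gamma\le1/(7C_1)$ and $\sigma=c_2/(T^3\ln T)$, with $c_2$ small. We bound each term of (9) by $n/(6T)$.

- The first term is at most $C\sigma^{2/3}N$ by Hölder's inequality and (8). This is less than $n/(6T)$ when $c_2$ is small.
- The second term is at most $n/(7T)$.
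- The maximal Azuma–Hoeffding inequality gives
$$
\mathbb P\Bigl(\max_{j\le n}X_j\ge\frac n{6T}\Bigr)\le\exp\Bigl(-\frac{n}{72K^2T^2}\Bigr)\le e^{-c_1N/T^3}.
$$

Outside this exceptional event, $Y_j<n/(2T)\le n/(T+1)$ for all $j\le n$. A generation takes no more steps than the queue length at its start. Generations $0,\dots,T$ therefore take fewer than $n<M_Q$ steps in total. They cannot expose all edges, so $\Gamma$ does not destroy $Q$ within $T$ rounds.

There are at most $\exp(\sigma N\ln(e/\sigma))$ choices of $\Gamma$. For small $c_2$ this is at most $e^{c_1N/(2T^3)}$, uniformly in $T\ge2$. A union bound gives $\tilde E_T(Q)>\sigma N$ whp, and this transfers to simple graphs as in Section 5.2.

Pruning is no slower in a subgraph, so the same lower bound holds for $G(N,(D_K+\varepsilon)/N)$. This graph can be obtained from $G(N,D_K/N)$ by adding edges, whp at most $\varepsilon N$ of them. Each added edge increases $\tilde E_T$ by at most one. Taking $\varepsilon=\sigma/2$ gives, whp at $D=D_K$,

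$$
\tilde E_T\ge\frac{c_2N}{2T^3\ln T}.
$$

This completes the proof of Theorem 2. ∎
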